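\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\mathbf k}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Genuine twisted quantum doubles over abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
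Let $G$ be an abelian group of odd order and $\omega$ a $3$-cocycle on $G$. We determine when the twisted quantum double $D^\omega(G)$ is twist equivalent to a Hopf algebra, which answers a question of Dijkgraaf, Pasquier and Roche for these groups. This happens exactly when the modified classical Yang--Baxter equation has a skew solution on a finite metric Lie ring attached to $(G,\omega)$. We deduce that all the twisted doubles of a finite abelian group are twists of Hopf algebras if and only if the group has odd order and is generated by two elements. We also solve the equation for $(\Z/p^k)^3$, and show that almost no twisted double of $(\Z/p)^n$ is a twist of a Hopf algebra when $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-Hopf algebra is \emph{genuine} if it is not twist equivalent to a Hopf algebra. In finite dimension this means that its category of representations has no fiber functor, see \cite[Chapter 5]{EGNO}. Among the basic examples of quasi-Hopf algebras are the twisted quantum doubles $D^\omega(G)$, attached to a finite group $G$ and a $3$-cocycle $\omega$. Dijkgraaf, Pasquier and Roche introduced them in \cite{DPR}, and asked whether they can be obtained by twisting Hopf algebras.

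The answer depends on $G$ and $\omega$. Mason and Ng \cite{MN} studied the case where $D^\omega(G)$ is commutative. They showed that such a double is not genuine when $|G|$ is odd, and found genuine examples for $2$-groups. Li and Liu \cite{LL} settled the case of cyclic groups. They also gave a sufficient condition for a twisted double of an abelian group to be equivalent to the ordinary double of another group; earlier equivalences of this kind appear in \cite{GMN}. For arbitrary $G$, Ostrik \cite{O} describes the fiber functors by subgroups of $G\times G$ endowed with suitable $2$-cochains. That description is our starting point, but it does not say for which cocycles such data exist. As far as we know, it was not known whether an abelian group of odd order can have a genuine twisted double.

Throughout, $\kk$ is an algebraically closed field of characteristic zero, and all algebras and categories are over $\kk$. We identify the roots of unity in $\kk$ with $\T=\Q/\Z$, and write cochains additively.

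In this paper we answer the question for all abelian groups of odd order and all cocycles. For such a group $G$, the automorphism $x\mapsto -x$ splits a cocycle as $\omega=\omega_++\omega_-$, with $\omega_+$ even and $\omega_-$ odd. The double of $\omega_+$ is commutative. Its simple modules form an abelian group $\dd$ of order $|G|^2$, with a nondegenerate symmetric bilinear form $b$ and a projection $\pi:\dd\to G$. The class of $\omega_-$ amounts to an alternating trilinear form $t$ on $G$, and we put $\Omega=\pi^*t$. These constructions are recalled in Section \ref{sec:prelim}.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be an abelian group of odd order and $\omega$ a $3$-cocycle on $G$.
\begin{enumerate}
\item $D^\omega(G)$ is twist equivalent to a Hopf algebra if and only if there is $R\in\End(\dd)$ such that, for all $x,y,z\in\dd$,
\begin{gather}
b(Rx,y)+b(x,Ry)=0,\label{eq:skew}\\
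\Omega(Rx,Ry,z)+\Omega(Rx,y,Rz)+\Omega(x,Ry,Rz)+\Omega(x,y,z)=0.\label{eq:YB}
\end{gather}
\item $\Rep D^\omega(G)$ is braided equivalent to the category of representations of the Drinfeld double of a Hopf algebra if and only if there is such an $R$ with $R^2=1$.
\end{enumerate}
\end{thm}

The proof is in Subsection \ref{subsec:proof}. The formula $b([x,y],z)=\Omega(x,y,z)$ makes $\dd$ a Lie ring of class at most two. For skew $R$, equation \eqref{eq:YB} reads
\[
[Rx,Ry]-R\bigl([Rx,y]+[x,Ry]\bigr)=-[x,y].
\]
This is the modified classical Yang--Baxter equation of Semenov-Tian-Shansky \cite{S}. The commutative case of Mason and Ng is the case $\Omega=0$, where $R=0$ is a solution.

As a consequence, we find all the abelian groups, of any order, for which the answer is always positive.

\begin{thm}\label{thm:groups}
Let $G$ be a finite abelian group. Then $D^\omega(G)$ is twist equivalent to a Hopf algebra for every $\omega$ if and only if $G$ has odd order and is generated by two elements.
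\end{thm}

The equations can be solved completely in the first noncommutative case. For $G=(\Z/p^k)^n$ with $p$ odd, the class of $\omega_+$ is a quadratic form $q:G\to\Z/p^k$.

\begin{thm}\label{thm:rank3}
Let $G=(\Z/p^k)^3$ with $p$ an odd prime, and let $\omega$ correspond to $(q,t)$. Then $D^\omega(G)$ is twist equivalent to a Hopf algebra if and only if either $t=0$, or $q=p^jxy+dz^2$ in some system of coordinates, with $0\le j\le k$ and $d\in\Z/p^k$.
\end{thm}

For instance, $(\Z/3)^3$ with $q=x^2+y^2$ and $t\neq0$ has a genuine double. In large rank, genuine doubles are the rule, apart from a family that depends on $p$ modulo $3$.

\begin{thm}\label{thm:large}
Fix a prime $p$, let $G=(\Z/p)^n$, and let $n\to\infty$.
\begin{enumerate}
\item The proportion of classes $\omega\in H^3(G,\T)$ with $D^\omega(G)$ genuine tends to $1$.
\item If $p$ is odd and $p\not\equiv1\pmod 3$, the same holds among the classes with $q=0$.
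\item If $p\equiv1\pmod3$ and $q=0$, then $D^\omega(G)$ is never genuine. However, the proportion of these classes satisfying the conditions of Theorem \ref{thm:main}(2) tends to $0$.
\end{enumerate}
\end{thm}

We also give a criterion for the groups $(\Z/2^k)^n$, in Proposition \ref{prop:homocyclic}. We do not obtain one beyond Ostrik's for the remaining abelian $2$-groups, or for nonabelian groups.

The paper is organized as follows. Section \ref{sec:prelim} collects the facts we need on $3$-cocycles, fiber functors and pointed centers. In Section \ref{sec:criterion} we translate Ostrik's data into Lagrangian subgroups of $\dd\oplus\dd$ and prove Theorem \ref{thm:main}. The point is that $\omega_-$ restricts which subgroups may occur, but has no effect on the nondegeneracy condition. Section \ref{sec:rank3} treats groups of rank three and proves Theorems \ref{thm:groups} and \ref{thm:rank3}. Section \ref{sec:large} proves Theorem \ref{thm:large}.

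\section{Preliminaries}\label{sec:prelim}

All groups are finite and abelian, and $\widehat\Gamma=\Hom(\Gamma,\T)$. Cochains are normalized, and
\[
d\psi(x,y,z)=\psi(y,z)-\psi(x+y,z)+\psi(x,y+z)-\psi(x,y).
\]
In positive degree, cohomology with coefficients in $\T$ and in $\kk^\times$ agree. For a group of odd order they also agree with cohomology with coefficients in the subgroup of $\T$ of elements of odd order. In that case we always take cochains with values in this subgroup, where division by $2$ is well defined.

\subsection{Cocycles on abelian groups}

The \emph{commutator form} of a $2$-cocycle $c$ is the alternating bilinear form $c(x,y)-c(y,x)$. It vanishes exactly when $c$ is a coboundary. We call $c$ \emph{nondegenerate} if its commutator form is nondegenerate. For a $3$-cocycle $\eta$ on $\Gamma$, put
\[
\alt\eta(x_1,x_2,x_3)=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,\eta(x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)}).
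\]
This is the value of $\eta$ on the Pontryagin product of $x_1,x_2,x_3\in H_1(\Gamma,\Z)$. So it defines a natural homomorphism
\[
\alt:H^3(\Gamma,\T)\longrightarrow\Hom(\Lambda^3\Gamma,\T),
\]
see \cite[Chapter V]{B}.

Suppose that $|\Gamma|$ is odd, and let $\iota(x)=-x$. Every cochain $f$ is the sum of its \emph{even} and \emph{odd} parts $f_\pm=\frac12(f\pm\iota^*f)$. This decomposition commutes with $d$ and with pullbacks. In particular $H^3=H^3_+\oplus H^3_-$.

\begin{lem}\label{lem:H3}
The map $\alt$ is surjective. If $|\Gamma|$ is odd, then:
\begin{enumerate}
\item $\alt$ vanishes on $H^3_+$ and is bijective on $H^3_-$;
\item the cup product $\operatorname{Sym}^2\widehat\Gamma=\operatorname{Sym}^2H^2(\Gamma,\Z)\to H^4(\Gamma,\Z)=H^3(\Gamma,\T)$ is an isomorphism onto $H^3_+$;
\item the commutator form of an odd $2$-cocycle is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Gamma=\bigoplus_iC_i$ with $C_i$ cyclic. Then $\Lambda^3\Gamma=\bigoplus_{i<j<l}C_i\otimes C_j\otimes C_l$. Trilinear maps are cocycles, and those factoring through the groups $C_i\otimes C_j\otimes C_l$ show that $\alt$ is surjective.

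Let $|\Gamma|$ be odd. Since $\alt(\iota^*\eta)=-\alt\eta$, the map $\alt$ vanishes on $H^3_+$. By the K\"unneth formula, the cup product in (2) is injective and
\[
|H^3(\Gamma,\T)|=\prod_i|C_i|\prod_{i<j}|C_i\otimes C_j|\prod_{i<j<l}|C_i\otimes C_j\otimes C_l|
=|\operatorname{Sym}^2\widehat\Gamma|\,|\Lambda^3\Gamma|.
\]
The image of the cup product lies in $H^3_+\subseteq\ker\alt$. Comparing orders, these three groups coincide, and (1), (2) follow.

Finally, the commutator form $e$ of an odd $2$-cocycle satisfies $e(-x,-y)=-e(x,y)$. As $e$ is bilinear, $2e=0$, and hence $e=0$.
\end{proof}

For $G=(\Z/m)^n$ with $m$ odd, $\operatorname{Sym}^2\widehat G$ is the group of quadratic forms $G\to\Z/m$. So a class $\omega$ is the same as a pair $(q,t)$, with $q$ a quadratic form and $t=\alt\omega$. This description is compatible with pullback along homomorphisms of free $\Z/m$-modules.

\subsection{Fiber functors}

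We use the braided equivalence $\Rep D^\omega(G)\simeq\cZ(\Vect_G^\omega)$, see \cite{Mj}.

\begin{defn}
Let $\eta$ be a $3$-cocycle on $\Gamma$. A \emph{pair} for $\eta$ is a subgroup $K\subseteq\Gamma$ together with a $2$-cochain $\psi$ on $K$ such that $d\psi=\eta|_K$. Two pairs $(K,\psi)$, $(K',\psi')$ are \emph{complementary} if $K+K'=\Gamma$ and the $2$-cocycle $(\psi-\psi')|_{K\cap K'}$ is nondegenerate.
\end{defn}

For a $3$-cocycle $\omega$ on $G$, let $\widetilde\omega=p_1^*\omega-p_2^*\omega$, where $p_1,p_2:G\times G\to G$ are the projections. It vanishes identically on the diagonal $\Delta$, so $(\Delta,0)$ is a pair for $\widetilde\omega$.

\begin{thm}[\cite{O}]\label{thm:ostrik}
Every indecomposable semisimple module category over $\Vect_\Gamma^\eta$ is given by a pair for $\eta$. The dual of $\Vect_\Gamma^\eta$ with respect to the module category given by $(K',\psi')$ has a fiber functor if and only if there is a pair complementary to $(K',\psi')$. Moreover, $\cZ(\Vect_G^\omega)$ is the dual of $\Vect_{G\times G}^{\widetilde\omega}$ with respect to the module category given by $(\Delta,0)$.
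\end{thm}

We also need that two fusion categories have braided equivalent centers if and only if they are Morita equivalent \cite[Theorem 3.1]{ENO}.

\subsection{The metric group of a pointed center}

Let $|\Gamma|$ be odd, and let $\eta$ be a $3$-cocycle with $\alt\eta=0$. For $g\in\Gamma$ put
\[
\eta_g(x,y)=\eta(g,x,y)-\eta(x,g,y)+\eta(x,y,g).
\]
This is a $2$-cocycle with commutator form $\alt\eta(g,\cdot,\cdot)=0$, so it is a coboundary. Therefore every simple object of $\cZ(\Vect_\Gamma^\eta)$ is invertible. These objects form the abelian group
\[
\dd(\Gamma,\eta)=\bigl\{(g,\chi):\ g\in\Gamma,\ \chi:\Gamma\to\T,\ \chi(x)+\chi(y)-\chi(x+y)=\eta_g(x,y)\bigr\},
\]
with sum
\[
(g,\chi)+(h,\chi')=\bigl(g+h,\ x\mapsto\chi(x)+\chi'(x)+\eta_x(g,h)\bigr).
\]
The braiding gives the nondegenerate quadratic form $Q(g,\chi)=\chi(g)$; see \cite{DPR,MN}. We write $b(x,y)=Q(x+y)-Q(x)-Q(y)$. There is an exact sequence
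\[
0\longrightarrow\widehat\Gamma\longrightarrow\dd(\Gamma,\eta)\overset{\pi}{\longrightarrow}\Gamma\longrightarrow0,
\]
and $b(x,\lambda)=\lambda(\pi x)$ for $\lambda\in\widehat\Gamma$. Up to an isometry commuting with $\pi$, all this depends only on the class of $\eta$. The construction takes products of groups, with the sum of the cocycles, to orthogonal sums. The map $(g,\chi)\mapsto(g,-\chi)$ identifies $\dd(\Gamma,-\eta)$ with $\dd(\Gamma,\eta)$ endowed with the form $-Q$.

A subgroup of $\dd(\Gamma,\eta)$ is \emph{Lagrangian} if it has order $|\Gamma|$ and $Q$ vanishes on it.

In Theorem \ref{thm:main}, $\dd=\dd(G,\omega_+)$ and $\Omega=\pi^*\alt\omega$.

\begin{exa}\label{exa:cyclic}
Let $\Gamma=\Z/m$ with $m$ odd, represented by $0,\dots,m-1$, and let $d$ be prime to $m$. Consider the cocycle
\[
\eta(x,y,z)=\frac{d\,x\,(y+z-\overline{y+z})}{m^2},
\]
where the bar denotes reduction modulo $m$. Then $\eta_g=\eta(g,\cdot,\cdot)$, and $X=(1,\ y\mapsto dy/m^2)$ belongs to $\dd(\Gamma,\eta)$. Since $b(X,X)=2d/m^2$ has order $m^2$, the element $X$ is a generator. Thus $\dd(\Gamma,\eta)=\Z/m^2$, with $Q(x)=dx^2/m^2$, and $\pi$ is reduction modulo $m$.
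\end{exa}

\section{The Yang--Baxter criterion}\label{sec:criterion}

\subsection{Pairs and Lagrangian subgroups}

Let $|\Gamma|$ be odd and $\alt\eta=0$. For a pair $(K,\psi)$ and $g,x\in K$, put $\beta_g(x)=\psi(x,g)-\psi(g,x)$. Expanding $\eta=d\psi$ gives
\begin{equation}\label{eq:beta}
\beta_g(x)+\beta_g(y)-\beta_g(x+y)=\eta_g(x,y),\qquad g,x,y\in K.
\end{equation}
Define
\[
L(K,\psi)=\{(g,\chi)\in\dd(\Gamma,\eta):\ g\in K,\ \chi|_K=\beta_g\}.
\]
The first part of the next lemma is a special case of the classification of Lagrangian subcategories by Naidu and Nikshych \cite{NN}; see also \cite{DS}. We include a proof in the form we need.

\begin{lem}\label{lem:lagrangian}
\begin{enumerate}
\item The subsets $L(K,\psi)$ are exactly the Lagrangian subgroups of $\dd(\Gamma,\eta)$, and $\pi(L(K,\psi))=K$.
\item Two pairs are complementary if and only if the corresponding Lagrangian subgroups have zero intersection.
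\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g\in K$, and choose any $(g,\chi_0)\in\dd(\Gamma,\eta)$. By \eqref{eq:beta}, $\beta_g-\chi_0|_K$ is a character of $K$. It has $[\Gamma:K]$ extensions to $\Gamma$. Hence $L(K,\psi)$ maps onto $K$ and has $|\Gamma|$ elements. Since $\beta_g(x)=-\beta_x(g)$, equation \eqref{eq:beta} also gives
\[
\beta_{g+h}(x)=\beta_g(x)+\beta_h(x)+\eta_x(g,h).
\]
So $L(K,\psi)$ is a subgroup. It is Lagrangian because $\beta_g(g)=0$.

Conversely, let $L$ be Lagrangian and $K=\pi(L)$. The elements of $L\cap\widehat\Gamma$ are orthogonal to $L$, so they vanish on $K$. Therefore, for $(g,\chi)\in L$, the function $\beta_g=\chi|_K$ depends only on $g$. These functions satisfy \eqref{eq:beta}. They also satisfy the formula for $\beta_{g+h}$ above, because $L$ is a subgroup.

These two identities are the hexagon axioms for a braiding on $\Vect_K^\eta$. Its quadratic form is $\beta_g(g)=0$. By the theorem of Eilenberg and Mac Lane \cite[Theorem 8.4.9]{EGNO}, the corresponding abelian $3$-cocycle is a coboundary. That is, there is $\psi$ with $d\psi=\eta|_K$ and $\beta_g(x)=\psi(x,g)-\psi(g,x)$. Then $L\subseteq L(K,\psi)$, and both groups have the same order.

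(2) Let $L=L(K,\psi)$ and $L'=L(K',\psi')$, with functions $\beta$ and $\beta'$. The group $L\cap L'\cap\widehat\Gamma$ is the annihilator of $K+K'$. So both conditions imply $K+K'=\Gamma$, and we may assume this equality. Then $\pi$ is injective on $L\cap L'$.

We claim that $\pi(L\cap L')$ is the radical of the commutator form of $\psi-\psi'$ on $A=K\cap K'$. This radical consists of those $g\in A$ with $\beta_g|_A=\beta'_g|_A$, so it contains $\pi(L\cap L')$. Conversely, let $g$ be in the radical and choose $(g,\chi_0)\in\dd(\Gamma,\eta)$. The characters $\beta_g-\chi_0|_K$ of $K$ and $\beta'_g-\chi_0|_{K'}$ of $K'$ agree on $A$. They define a character $\lambda$ of $\Gamma$, and $(g,\chi_0+\lambda)\in L\cap L'$. This proves the claim, and (2) follows.
\end{proof}

\subsection{Arbitrary cocycles}

Now let $\eta$ be any $3$-cocycle on a group $\Gamma$ of odd order. If $(K,\psi)$ is a pair for $\eta$, then $(K,\psi_+)$ is a pair for $\eta_+$.

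\begin{prop}\label{prop:reduction}
The assignment $(K,\psi)\mapsto L(K,\psi_+)$ maps the set of pairs for $\eta$ onto the set of Lagrangian subgroups of $\dd(\Gamma,\eta_+)$ on which $\pi^*\alt\eta$ vanishes. Two pairs are complementary if and only if their images have zero intersection.
\end{prop}

\begin{proof}
If $(K,\psi)$ is a pair, then $\eta|_K$ is a coboundary, so $\alt\eta$ vanishes on $K$. Thus $\pi^*\alt\eta$ vanishes on $L(K,\psi_+)$.

Conversely, let $L$ be a Lagrangian subgroup on which $\pi^*\alt\eta$ vanishes. By Lemma \ref{lem:lagrangian}, $L=L(K,\psi^0)$ with $d\psi^0=\eta_+|_K$. The odd part of $\psi^0$ is a cocycle, so it is symmetric by Lemma \ref{lem:H3}(3). Removing it does not change $L$, and we may assume that $\psi^0$ is even.

The form $\alt\eta_-=\alt\eta$ vanishes on $K$. By Lemma \ref{lem:H3}(1), applied to $K$, we have $\eta_-|_K=d\varphi$ for some $\varphi$. Replacing $\varphi$ by its odd part, we may assume that $\varphi$ is odd. Then $(K,\psi^0+\varphi)$ is a pair for $\eta$, and its image is $L$.

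Finally, let $(K,\psi)$ and $(K',\psi')$ be pairs for $\eta$. On $K\cap K'$, the cochain $\psi_--\psi'_-$ is an odd cocycle. By Lemma \ref{lem:H3}(3), the cocycles $\psi-\psi'$ and $\psi_+-\psi'_+$ have the same commutator form there. So the two pairs are complementary if and only if $(K,\psi_+)$ and $(K',\psi'_+)$ are. We conclude by Lemma \ref{lem:lagrangian}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

(1) We apply Proposition \ref{prop:reduction} to $\Gamma=G\times G$ and $\eta=\widetilde\omega$. The metric group is $\dd\oplus\dd$, with quadratic form $Q(x)-Q(x')$. The trilinear form is $\Omega(x,y,z)-\Omega(x',y',z')$, and the pair $(\Delta,0)$ corresponds to the diagonal of $\dd\oplus\dd$. By Theorem \ref{thm:ostrik}, a fiber functor exists if and only if both forms vanish on some complement $L$ of the diagonal.

As in the classical theory of $r$-matrices \cite{S}, such complements are described by operators. A subgroup $L$ is a complement of the diagonal exactly when $(x,x')\mapsto x-x'$ restricts to an isomorphism $L\to\dd$. So the complements are the subgroups
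\[
L_R=\Bigl\{\Bigl(\tfrac{R+1}{2}\,x,\ \tfrac{R-1}{2}\,x\Bigr):\ x\in\dd\Bigr\},\qquad R\in\End(\dd).
\]
On the element of $L_R$ corresponding to $x$, the quadratic form takes the value $\frac12b(Rx,x)$. It vanishes identically if and only if \eqref{eq:skew} holds. On the elements corresponding to $x,y,z$, the trilinear form takes the value
\[
\tfrac18\,\Omega(Rx+x,Ry+y,Rz+z)-\tfrac18\,\Omega(Rx-x,Ry-y,Rz-z).
\]
This is one quarter of the left side of \eqref{eq:YB}, which proves (1).

\smallskip
(2) A Hopf algebra whose double is semisimple is itself semisimple. So, by \cite[Theorem 3.1]{ENO}, the first condition in (2) says that $\Vect_G^\omega$ is Morita equivalent to a category with a fiber functor. By Theorem \ref{thm:ostrik}, this means that there are two complementary pairs for $\omega$. By Proposition \ref{prop:reduction}, it is equivalent to the existence of a decomposition $\dd=L\oplus L'$ into Lagrangian subgroups, with $\Omega$ vanishing on each of them.

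Decompositions $\dd=L\oplus L'$ correspond to involutions $R$, acting by $1$ on $L$ and by $-1$ on $L'$. Condition \eqref{eq:skew} says that $Q$ vanishes on $L$ and $L'$. Both are then Lagrangian, since $Q$ is nondegenerate. Suppose that each of $x,y,z$ lies in $L$ or in $L'$. The left side of \eqref{eq:YB} is $4\Omega(x,y,z)$ if the three lie in the same summand, and is zero otherwise. So \eqref{eq:YB} says that $\Omega$ vanishes on $L$ and on $L'$. \qed

\subsection{Homocyclic groups}

For $(\Z/m)^n$ one can work with endomorphisms of the group itself, and $m$ may be even.

\begin{prop}\label{prop:homocyclic}
Let $G=(\Z/m)^n$. Then $D^\omega(G)$ is twist equivalent to a Hopf algebra if and only if there is $a\in\End(G)$ such that $a^*\omega=(a-1)^*\omega$ in $H^3(G,\T)$.
\end{prop}

\begin{proof}
Let $(K,\psi)$ be complementary to $(\Delta,0)$. Then $p_1-p_2:K\to G$ is a surjection of $\Z/m$-modules. It has a section because $G$ is free, and any section has the form $x\mapsto(ax,ax-x)$ with $a\in\End(G)$. The pullback of $\widetilde\omega$ along the section is $a^*\omega-(a-1)^*\omega$. It is a coboundary because $\widetilde\omega|_K$ is one.

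Conversely, given $a$, the subgroup $K=\{(ax,ax-x):x\in G\}$ satisfies $K\oplus\Delta=G\times G$, and $\widetilde\omega|_K=d\psi$ for some $\psi$. The pair $(K,\psi)$ is complementary to $(\Delta,0)$. We conclude by Theorem \ref{thm:ostrik}.
\end{proof}

\begin{cor}\label{cor:homocyclic}
Let $G=(\Z/m)^n$ with $m$ odd, and $\omega=(q,t)$. Then $D^\omega(G)$ is twist equivalent to a Hopf algebra if and only if there is $R\in\End(G)$ which is skew for the polar form of $q$ and satisfies \eqref{eq:YB} with $t$ in place of $\Omega$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:H3}, the equation of Proposition \ref{prop:homocyclic} splits into $a^*q=(a-1)^*q$ and $a^*t=(a-1)^*t$. Put $R=2a-1$ and expand as in Subsection \ref{subsec:proof}.
\end{proof}

\section{Groups of rank three}\label{sec:rank3}

For a $3\times3$ matrix $R$, let $e_2(R)$ be the sum of its principal $2\times2$ minors. Every alternating trilinear form $t$ on a free module of rank three satisfies
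\begin{equation}\label{eq:e2}
t(Rx,Ry,z)+t(Rx,y,Rz)+t(x,Ry,Rz)=e_2(R)\,t(x,y,z).
\end{equation}
So in rank three \eqref{eq:YB} becomes $(e_2(R)+1)\,t=0$. All our obstructions come from the next lemma.

\begin{lem}\label{lem:blocks}
Let $p$ be odd and let $R$ be a block triangular $3\times3$ matrix over $\F_p$. Suppose that each diagonal block, with at most one exception of size one, is skew for some anisotropic quadratic form. Then $e_2(R)\ne-1$.
\end{lem}

\begin{proof}
An anisotropic form over $\F_p$ has rank at most two. A skew block of size one is zero. So if there are three blocks, at least two vanish and $e_2(R)=0$.

Otherwise there is a skew block $R_0$ of size two. Its trace is zero, hence $e_2(R)=\det R_0$. If $\det R_0=-1$, then $R_0v=v$ for some $v\neq0$. Since $R_0$ is skew, $v$ is isotropic, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank3}}

We use Corollary \ref{cor:homocyclic}. If $t=0$, take $R=0$. If $q=p^jxy+dz^2$, take $R=\operatorname{diag}(1,-1,0)$, which is skew and has $e_2(R)=-1$.

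Suppose now that $t\ne0$ and that $q$ is not of this form. As $p$ is odd, we can write
\[
q=\sum_{i=1}^3p^{j_i}d_ix_i^2,\qquad d_i\text{ units},\quad 0\le j_i\le k.
\]
Group the variables according to the value of $j_i$. At most one variable has $j_i=k$, since otherwise $q$ would have the excluded form with $j=k$. For $j<k$, the form $\sum_{j_i=j}d_ix_i^2$ is anisotropic modulo $p$. Otherwise it would split off a hyperbolic plane by Hensel's lemma, and again $q$ would have the excluded form.

Let $R=(R_{il})$ be skew, so that
\[
p^{j_i}d_iR_{il}+p^{j_l}d_lR_{li}\equiv0\pmod{p^k}.
\]
If $j_i<j_l$, this gives $R_{il}\equiv0\pmod p$. If $j_i=j_l<k$, it gives $d_iR_{il}+d_lR_{li}\equiv0\pmod p$. So the reduction of $R$ modulo $p$ satisfies the hypotheses of Lemma \ref{lem:blocks}. Therefore $e_2(R)+1$ is a unit, and $(e_2(R)+1)\,t\ne0$. By \eqref{eq:e2}, there is no solution, and $D^\omega(G)$ is genuine. \qed

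\begin{exa}
For $G=(\Z/p)^3$, the double is genuine exactly when $t\ne0$ and $q$ is an anisotropic binary form pulled back from a quotient $(\Z/p)^2$. There are $p^2+p+1$ such quotients, and each has $p(p-1)^2/2$ anisotropic forms. Hence exactly $p(p-1)^3(p^2+p+1)/2$ of the $p^7$ classes give genuine doubles.
\end{exa}

\subsection{Proof of Theorem \ref{thm:groups}}

If $G$ has odd order and two generators, then $\Lambda^3G=0$. So $R=0$ satisfies the conditions of Theorem \ref{thm:main}(1) for every $\omega$.

For the converse, observe that if $G=G_1\times G_2$ and $\omega$ is pulled back from $G_1$, then $\cZ(\Vect_{G_1}^\omega)$ is a tensor subcategory of $\cZ(\Vect_G^\omega)$. So it is enough to find a genuine double for a direct factor of $G$.

If $|G|$ is even, $G$ has a direct factor $\Z/2^k$ with $k\geq1$. Multiplication by $a$ acts on $H^3(\Z/2^k,\T)\cong\Z/2^k$ by $a^2$. The equation of Proposition \ref{prop:homocyclic} is $(2a-1)\omega=0$, which forces $\omega=0$. Thus every nonzero class gives a genuine double; compare \cite{MN,LL}.

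It remains to treat
\[
G=\Z/p^{k_1}\times\Z/p^{k_2}\times\Z/p^{k_3},\qquad p\text{ odd},\quad k_i\ge1.
\]
If $k_1=k_2=k_3$, let $q$ be a binary form which is anisotropic modulo $p$, and let $t\ne0$. The proof of Theorem \ref{thm:rank3} shows that the double is genuine.

Suppose that the $k_i$ are not all equal. Choose units $d_i$ such that $d_ix^2+d_ly^2$ is anisotropic modulo $p$ whenever $i\ne l$ and $k_i=k_l$. Let the class of $\omega_+$ be the sum of the classes of Example \ref{exa:cyclic} on the three factors, with parameters $d_i$. These classes are even by Lemma \ref{lem:H3}. Let $\omega_-$ be an odd cocycle whose alternation is pulled back from a nonzero alternating trilinear form on $G/pG\cong\F_p^3$. Then
\[
\dd=\bigoplus_{i=1}^3\Z/p^{2k_i},\qquad Q(x)=\sum_{i=1}^3\frac{d_ix_i^2}{p^{2k_i}},
\]
and $\pi$ identifies $\dd/p\dd$ with $G/pG$.

Let $R\in\End(\dd)$ satisfy \eqref{eq:skew}, and let $\bar R$ be the induced endomorphism of $\dd/p\dd$. When $k_i>k_l$, every homomorphism $\Z/p^{2k_l}\to\Z/p^{2k_i}$ takes values in the multiples of $p$. Hence $\bar R$ is block triangular, with one block for each value $k$ of the $k_i$. By \eqref{eq:skew} and the orthogonality of the summands, the block belonging to $k$ is skew for the anisotropic form $\sum_{k_i=k}d_ix_i^2$. Lemma \ref{lem:blocks} gives $e_2(\bar R)\neq-1$. By \eqref{eq:e2}, $R$ does not satisfy \eqref{eq:YB}. So $D^\omega(G)$ is genuine by Theorem \ref{thm:main}. \qed

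\section{Elementary abelian groups of large rank}\label{sec:large}

In this section $G=\F_p^n$. For $a\in\End(G)$, put
\[
T_a=\Lambda^3a-\Lambda^3(a-1)\in\End(\Lambda^3G).
\]
If $a^*\omega=(a-1)^*\omega$, then $t=\alt\omega$ vanishes on the image of $T_a$.

\subsection{The rank of $T_a$}

Let $m(a)$ be the largest dimension of a subspace $U\subseteq G$ with $\dim(U+aU)=2\dim U$.

\begin{lem}\label{lem:rank}
Let $m=m(a)$.
\begin{enumerate}
\item $\rk T_a\ge\binom m3$.
\item There are $\lambda\in\F_p$ and a subspace $W$ of codimension at most $4m$ on which $a$ acts by $\lambda$. The operator $T_a$ acts on $\Lambda^3W$ by $3\lambda^2-3\lambda+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $U$ of dimension $m$ as above, and put $S=U\oplus aU$.

(1) The operator $T_a$ maps $\Lambda^3U$ into $\Lambda^3S$. Its composition with the map $\Lambda^3S\to\Lambda^3U$, induced by the projection along $aU$, is the identity. So $T_a$ is injective on $\Lambda^3U$.

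(2) If $x\notin S$, then $ax\in S+\F_px$, since otherwise $U+\F_px$ would contradict the maximality of $m$. Let $C$ be a complement of $S$. Every nonzero vector is then an eigenvector of the map $C\to G/S\cong C$ induced by $a$, so this map is a scalar $\lambda$. Hence $(a-\lambda)C\subseteq S$, and $W=C\cap\ker(a-\lambda)$ has dimension at least $n-4m$. The last assertion holds because $\lambda^3-(\lambda-1)^3=3\lambda^2-3\lambda+1$.
\end{proof}

The polynomial $3\lambda^2-3\lambda+1$ has no roots in $\F_2$ or $\F_3$, and its discriminant is $-3$. So it has a root in $\F_p$ if and only if $p\equiv1\pmod3$.

\subsection{Proof of Theorem \ref{thm:large}}

Call $a$ \emph{exceptional} if it acts by a root of $3\lambda^2-3\lambda+1$ on a subspace of codimension at most $4n^{3/4}$. Let $a$ be nonexceptional. We apply Lemma \ref{lem:rank}(1) if $m(a)\ge n^{3/4}$, and Lemma \ref{lem:rank}(2) otherwise. In both cases we obtain
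\[
\rk T_a\ge \tfrac17\,n^{9/4}
\]
for all large $n$.

Choose $\omega$ uniformly at random, either among all classes or, for odd $p$, among those with $q=0$. By Lemma \ref{lem:H3}, $t$ is uniformly distributed in $\Hom(\Lambda^3G,\T)$. It vanishes on the image of $T_a$ with probability $p^{-\rk T_a}$. So the probability that some nonexceptional $a$ satisfies $a^*\omega=(a-1)^*\omega$ is at most
\[
p^{\,n^2-n^{9/4}/7},
\]
which tends to $0$. If $p\not\equiv1\pmod3$ there are no exceptional endomorphisms. By Proposition \ref{prop:homocyclic}, this proves (2), and also (1) for these primes.

Let $p\equiv1\pmod3$. Suppose that $a^*\omega=(a-1)^*\omega$ with $a$ exceptional, acting by the root $\lambda$ on $W$. Restricting the even parts to $W$, we get $(2\lambda-1)\,q|_W=0$. Since $3(2\lambda-1)^2=-1$, the form $q$ vanishes on $W$. Put $c=\lfloor4n^{3/4}\rfloor$. There are at most $p^{cn}$ subspaces of codimension $c$. So a uniformly random quadratic form vanishes on one of them with probability at most
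\[
p^{\,cn-(n-c)(n-c+1)/2},
\]
which tends to $0$. This completes the proof of (1).

For (3), let $q=0$ and let $a$ be a scalar root of $3\lambda^2-3\lambda+1$. Then $T_a=0$, so $a^*\omega=(a-1)^*\omega$, and $D^\omega(G)$ is not genuine. If the conditions of Theorem \ref{thm:main}(2) hold, then $\dd=L\oplus L'$ with $\Omega$ vanishing on both summands. Thus $G=\pi(L)+\pi(L')$, and $t$ vanishes on a subspace of dimension $h=\lceil n/2\rceil$. There are at most $p^{n^2}$ such subspaces, so this event has probability at most $p^{\,n^2-\binom h3}$, which tends to $0$. \qed

\end{document}
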